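# Nucleation under sequential Metropolis updates: The kinetic prefactor and its range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Rikvold, Tomita, Miyashita, and Sides indicated that sequential Monte Carlo updates lower the kinetic-prefactor exponent of the metastable Ising ferromagnet by one, compared with random updates. We prove that this shift occurs at low temperature, and that it cannot persist to zero field. For the square lattice we obtain the lifetime under any fixed sweep order, with vanishing relative error, as the temperature and the reduced field $H$ tend to zero together. It equals $4H$ times the random-update lifetime, because a new layer on the droplet grows deterministically under a sweep. In contrast, at any fixed temperature and in any dimension $d\ge2$, typewriter sweeps shorten the lifetime of a metastable ensemble by at most a factor independent of field and system size. In two dimensions the largest attainable factor is exponential in the inverse temperature.

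## I. Introduction

The lifetime of a metastable phase depends both on the free energy of a critical droplet and on the kinetics at its surface. For an Ising ferromagnet of linear size $L$ that decays through a single droplet, droplet theory [1] predicts

$$
\langle t\rangle\propto L^{-d}H^{-(b+c)}\exp\left(\Xi/H^{d-1}\right). \tag{1}
$$

Here $H$ is the magnitude of the field divided by $k_BT$. The quantities $\Xi$ and $b$ are static, whereas $c$ is kinetic.

Rikvold, Tomita, Miyashita, and Sides [2], whose paper we call (I), tested this prediction with the Metropolis algorithm for $d=2$ at $0.8T_c$. For random updates their data were consistent with the theoretical value $c_R=2$. For sequential updates they found $c_S\approx1$. They suggested that the latter value might be exact, but had no argument for it.

Much has been proved for random updates. As $T\to0$ in a fixed physical field, the exponential order of the lifetime [3] and its prefactor [4,5] are known, and the prefactor has also been studied by cluster enumeration [6]. At fixed $T<T_c$ and $d=2$, the exponential order as $H\to0$ was established in Refs. [7,8].

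Sequential Metropolis dynamics is neither reversible nor monotone, and at zero field it need not be ergodic [9]. For alternating sublattice updates the exponential order of the lifetime is known as $T\to0$ [10], but we know of no earlier determination of a sequential prefactor. The closest general result is Kwon's comparison of spectral gaps [11]. In the present model it limits the gain from sweeping to a factor $2/(1-e^{-2H})\sim1/H$. This allows a unit shift in $c$, but neither establishes nor excludes it.

We prove two results. The first is a sharp formula for the sequential lifetime at low temperature. It shows that $c_R-c_S=1$ over a range of fields that is exponentially wide in $1/T$. The second replaces the divergent bound $1/H$ by a constant at every fixed temperature. Thus, for decay from a metastable ensemble, $c_S=1$ and $c_R=2$ cannot both be true asymptotic exponents.

Section II defines the model, states the results, and introduces the method. Section III develops the low-temperature droplet theory. Section IV treats fixed temperatures, and Sec. V discusses the scope of the results.

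## II. Model and methods

### A. Definitions and results

Consider a periodic hypercubic lattice of $N=L^d$ sites with reduced coupling $K=J/k_BT$. We identify a configuration with the set $A$ of *occupied* sites, whose spins point along the field. If $A$ has $2p(A)$ broken bonds, its Boltzmann weight is

$$
w(A)=\epsilon^{p(A)}q^{-|A|}=\epsilon^{p(A)-|A|/\ell},\qquad
\epsilon=e^{-4K},\quad q=e^{-2H},\quad \ell=2K/H. \tag{2}
$$

Let $A^x$ be $A$ with the spin at $x$ reversed. The Metropolis update $P_x$ makes this flip with probability $\min\{1,w(A^x)/w(A)\}$. One unit of time consists of $N$ updates, either at independent uniform sites (R) or at all sites in a fixed order (S). We write

$$
(f,g)=\sum_A w(A)f(A)g(A),\qquad \|f\|^2=(f,f),\qquad \nabla_xf(A)=f(A^x)-f(A).
$$

The conductance of a flip is $\kappa(A,x)=\min\{w(A),w(A^x)\}$, and

$$
\mathcal E(f)=\sum_x(f,(1-P_x)f)=\sum_x\sum_{A\not\ni x}\kappa(A,x)\,[\nabla_xf(A)]^2 .
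$$

As in (I), we fix a cutoff fraction $0<\phi<1$ and put $B=\{A:|A|\ge\phi N\}$. The lifetimes $t_R$ and $t_S$ are the first-passage times to $B$. The sequential process is inspected after each sweep.

**Theorem 1.** *Let $d=2$ and start from $A=\emptyset$. Suppose that*

$$
K\to\infty,\qquad H\to0,\qquad L\ge4\ell/\sqrt\phi,\qquad \ln L=o(K). \tag{3}
$$

*Then, uniformly over all sweep orders,*

$$
\langle t_S\rangle=[1+o(1)]\,\frac{\pi^2e^{4K}}{4KL^2H}\exp\left(\frac{8K^2-\pi^2/3}{H}\right),
\qquad
\frac{\langle t_R\rangle}{\langle t_S\rangle}=\frac{1+o(1)}{4H}. \tag{4}
$$

*For both schemes, $t/\langle t\rangle$ converges in law to a unit exponential variable.*

Equivalently, for each tolerance there is an $a>0$ such that Eq. (4) holds within that tolerance whenever $K\ge1/a$, $H\le a$, and $4\ell/\sqrt\phi\le L\le e^{aK}$.

For a function $\psi$ that vanishes on $B$, let $G_R\psi(A)$ and $G_S\psi(A)$ be its expected time integrals up to the first passage, starting from $A$. For S the integral is the sum over the times $0,\dots,t_S-1$.

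**Theorem 2.** *Let $d\ge2$, $K>0$, $L\ge4$, and $L^{-2}\le H\le K$. For typewriter (lexicographic) sweeps,*

$$
(\psi,G_R\psi)\le C(\psi,G_S\psi), \tag{5}
$$

*where $C$ depends only on $K$ and $d$, and $C\le e^{O(K)}$ for $K\ge1$. In particular:*

*(a) Let $M$ be any set of configurations disjoint from $B$, and start from the Gibbs ensemble restricted to $M$. The mean times spent in $M$ before the cutoff satisfy $T_R(M)\le C\,T_S(M)$.*

*(b) Let $\lambda$ and $\psi$ be the lowest eigenvalue and normalized positive eigenfunction of $\sum_x(1-P_x)$ with absorption on $B$. Thus $1/\lambda$ is the quasistationary lifetime for random updates. Started from the distribution $\psi^2w$, the sequential process has $\langle t_S\rangle\ge1/(C\lambda)$.*

### B. The decay rate as a flux

Here and in Sec. III we assume $d=2$ and Eq. (3). We write $X\prec Y$ when $X\le\epsilon^{-o(1)}Y$. Every fixed power of $L$, and hence of $K$ or $1/H$, is $\prec1$.

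To treat both schemes together, attach a clock $j\in\mathbb Z_N$ that advances at each update. The states $z=(A,j)$ form a Markov chain with kernel $\Pi$ and stationary weights $\mu(z)=w(A)$. Let $\pi_j(x)$ be the probability that the update ending at clock value $j$ is made at $x$, so that $\sum_j\pi_j(x)=1$. Define

$$
\Phi(z,z')=\mu(z)\Pi(z,z'),\qquad \mathcal D(f)=\tfrac12\sum_{z,z'}\Phi(z,z')[f(z')-f(z)]^2 .
$$

With $f_j=f(\cdot,j)$, we have for all $i,j$

$$
\mathcal E(f_j)+\|f_i-f_j\|^2\prec\mathcal D(f). \tag{6}
$$

To see this, suppose that $\pi_j(x)\ge1/N$ and $w(A)>w(A^x)$, so that $w(A^x)\le qw(A)$. The rejection $(A,j-1)\to(A,j)$ has flux at least $(1-q)w(A)/N$. Each of the two flips between $A$ and $A^x$ has flux at least $w(A^x)/N$. These three steps connect the four states involved. They therefore control both $\|f_j-f_{j-1}\|^2$ and the $x$ term of $\mathcal E(f_j)$. Summing over $j$ and $x$ with the triangle inequality gives Eq. (6). The same argument shows that the chain is irreducible.

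Let $z_0=(\emptyset,0)$. Put $B'=B\times\mathbb Z_N$ for R and $B'=B\times\{0\}$ for S. Let $h(z)$ be the probability of reaching $z_0$ before $B'$. Let $\Gamma$ be the probability of reaching $B'$ from $z_0$ before returning, which is the capacity of nonreversible potential theory [12].

If $g(z_0)=1$ and $g=0$ on $B'$, then $\sum_z\mu\,g\,(1-\Pi)h=\Gamma$. Taking $g=h$ gives $\mathcal D(h)=\Gamma$. If $g$ depends only on $A$, stationarity gives

$$
\Gamma=\sum_x\sum_{A\not\ni x}\kappa(A,x)\,[g(A)-g(A^x)]\,[h^x(A)-h^x(A^x)], \tag{7}
$$

where $h^x=\sum_j\pi_j(x)h_j$. We evaluate this identity with an explicit $g$. A similar strategy has been used for nonreversible diffusions [13].

## III. Droplet theory at low temperature

Fix $0<\delta\le1/50$. We take the limit (3) first and let $\delta\to0$ afterwards. Constants in $O(\delta)$ are absolute.

### A. Droplet weights and shape relaxation

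Choosing the broken bonds shows that

$$
\#\{A:p(A)=p\}\le2(2N)^{2p}=\epsilon^{-o(1)p},\qquad p\ge1. \tag{8}
$$

Call $A$ *planar* if it leaves some row and some column empty. Such a set satisfies $|A|\le p(A)^2/4$. Call it *convex* if it is also connected and meets every row and column in an interval.

Let $\mathcal C_R$ be the class of convex sets with a given $a\times b$ bounding rectangle $R$. They have $p=a+b$, and each is $R$ with four disjoint Young diagrams removed from its corners. Shrinking a diagram keeps the set in $\mathcal C_R$. Put

$$
Z=\prod_{k\ge1}(1-q^k)^{-1},\qquad F(s)=s-\frac{s^2}{4\ell},\qquad U=Z^4\epsilon^\ell,
$$

$$
U_s=Z^4\epsilon^{F(s)}=Ue^{H(s-2\ell)^2/2}.
$$

We use two classical facts [14]: $Z\sim(H/\pi)^{1/2}e^{\pi^2/(12H)}$, and the number of partitions of size at most $k$ is $e^{O(\sqrt k)}$. In particular, $Z=\epsilon^{-o(\ell)}$. Summing over the diagrams gives

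$$
w(\mathcal C_R)\le U_{a+b}\,e^{-H(a-b)^2/2}. \tag{9}
$$

Diagrams that do not fit in a $k\times k$ box contribute a fraction $\prec q^k$ of $Z$. Hence Eq. (9) is an asymptotic equality when $a,b\ge0.9\ell$.

*Nonconvex sets.* A *notch* is a straight segment of empty sites with an occupied site beyond each end and occupied sites all along one side. Filling it lowers $p$ and leaves the sets of occupied rows and columns unchanged. It increases the weight by at least $\epsilon^{-1}$, and any set arises from at most $2L^3$ others in this way. Consequently, the sets that reduce to a given family by one or more fillings have total weight $\prec\epsilon$ times that of the family.

Every component of a notch-free planar set is convex. Indeed, follow its boundary with the component on the left, turning right at diagonal contacts. Two consecutive right turns enclose a notch. A hole would have four more right turns than left turns, so there are no holes. The outer boundary has four more left turns than right turns, and so has exactly four pairs of consecutive left turns. Each coordinate therefore reverses direction exactly twice, which gives convexity.

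Let $s(A)$ be the number of occupied rows plus the number of occupied columns. Consider a disconnected notch-free set with $s(A)=s$ and $|s-2\ell|\le\delta\ell+1$. Let its components have half-perimeters $s_1\ge s_2\ge\cdots$, and put $s'=\sum_{i\ge2}s_i\ge2$. Since $s_1\le s\le s_1+s'$,

$$
\sum_iF(s_i)-F(s)\ge(s_1+s'-s)\Big(1-\frac{s_1}{4\ell}\Big)+\frac{s(s-s_1)}{4\ell}\ge\frac{s'}4 .
$$

For $s'\le4$ the left side is also at least $2-2\delta-o(1)$, because $|F'|\le\delta/2+o(1)$ between $s_1$ and $s$. It is thus always at least $\max\{s'/4,5/4\}$. We sum over the first component by Eq. (9) and over the others by Eq. (8). Among the sets with $s(A)=s$, this gives

$$
w(\text{sets that reduce to a disconnected notch-free set})\prec\epsilon^{5/4}U_s,
\qquad w(\text{nonconvex sets})\prec\epsilon U_s . \tag{10}
$$

*Relaxation within a class.* For $a,b\ge0.9\ell$, the *core* of $\mathcal C_R$ consists of the sets whose diagrams fit in boxes of side $k=\lfloor\ell/3\rfloor$. If $\bar f$ is the mean of $f$ on the core, then

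$$
W:=\sum_{A\in\mathcal C_R}w(A)[f(A)-\bar f]^2\prec\mathcal E(f). \tag{11}
$$

On the core, the corner flips form four independent exclusion processes on segments, with jump rates $1$ and $q$. Each has spectral gap at least $(1-\sqrt q)^2$ [15]. This bounds the core's contribution to $W$.

Outside the core, some diagram has a row or column longer than $k$, say a row. Remove the last box of each of its columns, beginning with the last column. The result $A'\in\mathcal C_R$ has $w(A')\ge q^{-k}w(A)$. Every flip on this path has conductance at least $w(A)$. A given flip or endpoint belongs to $\prec1$ such paths. Cauchy–Schwarz therefore gives $W\le\epsilon^{-o(1)}\mathcal E(f)+\epsilon^{1/3-o(1)}W$, which proves Eq. (11).

Let $h_R\in[0,1]$ be the core mean of $h_0$. Equations (6) and (11) imply

$$
\sum_{z\in\mathcal C_R\times\mathbb Z_N}\mu(z)[h(z)-h_R]^2\prec\Gamma. \tag{12}
$$

### B. The fate of a new layer

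A *link* $e=(R,R')$ consists of a rectangle $R$, with sides within $\delta\ell+1$ of $\ell$, and a rectangle $R'$ obtained by adding one line. We picture that line on top. A *seed* is a flip that adds to some $A\in\mathcal C_R$ an adjacent site $u$ of the new line. Its conductance is $\epsilon q^{-1}w(A)$, so the total seed flux is

$$
J_e=[1+O(\delta)]\,\ell\epsilon\,w(\mathcal C_R). \tag{13}
$$

Let $\nu_e$ be the measure on trajectories $X_{-1},X_0,X_1,\dots$ whose first step is a seed, weighted by $\Phi$, and which then follow $\Pi$. Its mass is $J_e$.

Put $n=\lfloor\delta\ell\rfloor$. A seed is *central* if at least $4n$ columns of $R$ lie on each side of it. In that case we assign the two *targets* $u\pm n$ and set $k=3n$. Otherwise we assign one target, $n$ sites from $u$ toward the middle, and set $k=\lfloor\ell/3\rfloor$.

A state is *regular* if its configuration is $D\cup I$, where:

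- $D\in\mathcal C_R$, and its diagrams fit in $k\times k$ boxes;
- $I$ is a nonempty interval resting on the top row of $D$, and lies strictly on the same side of each target as $u$.

In a regular state the top row of $D$ extends from $I$ to every target. Also, $|I|\le2n$ for a central seed and $|I|\le5n$ otherwise. The only flips that do not raise $p$ change a diagram of $D$ by one box, move an end of $I$, or erase a one-site $I$.

Let $\sigma\ge0$ be the first time the state is not regular. The outcome is a *success* if $I$ has reached a target, a *failure* if $I$ has been erased, and an *accident* otherwise. Time reversal gives

$$
\sum_e\sum_{t\ge0}\nu_e(X_t=z,\ t<\sigma)\le\mu(z), \tag{14}
$$

because the first exit of the reversed trajectory from the class of $z$ determines the link, the seed, and $t$.

*Accidents are rare.* The regular states have total weight $\prec q^{-5n}J_e$. By Eq. (14), flips that raise $p$ therefore have mass $\prec\epsilon^{1-5\delta}J_e$. States in which a diagram has left its box have weight $\prec q^nJ_e$, since $k-|I|\ge n$. Thus

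$$
\nu_e(\text{accident})\prec\epsilon^\delta J_e. \tag{15}
$$

*The other outcomes have small density.* We claim that

$$
\nu_e(X_{-1}=z)+\nu_e(X_\sigma=z,\ \text{no accident})\prec\epsilon^\delta\mu(z). \tag{16}
$$

For $X_{-1}$ and for failures, this follows from the conductance of a seed. For successes we treat the two schemes separately.

In a sweep, a site that has just joined $I$ is not updated again until its outer neighbor has been updated. In the direction of a target, that neighbor has two occupied neighbors and flips with certainty. Hence an end of $I$ moves toward its target at predetermined times and never retreats. **For every sweep order, failure is impossible.** Given the seed and the target reached, the reversed trajectory must accept $n$ prescribed flips, each with probability $q$. Summing over seeds and targets gives Eq. (16).

For random updates, suppose that the target reached is $u-n$, and let $l$ be the left end of $I$. In regular states, $l$ decreases at rate $1$ and increases at rate at most $q$. Thus $q^{-l}$ is a supermartingale when killed on leaving these states. The reversed dynamics has the same rates, so it carries $l$ from $u-n+1$ to $u$ with probability at most $q^{n-1}$. This again gives Eq. (16).

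*The success flux.* Put $J_e^+=\nu_e(\text{success})$. Then

$$
J_e^+=[1+O(\delta)]\,\chi J_e,\qquad \chi_S=1,\qquad \chi_R=\frac{2(1-q)}{3-2q}\sim4H. \tag{17}
$$

For sweeps this follows from Eq. (15).

For random updates, $|I|$ increases at rate at most $2$, with equality for central seeds. It decreases at rate $2q$ if $|I|\ge2$, and at rate $1$ if $|I|=1$. With upward rate $2$, the probability of reaching length $m$ from length $1$ before erasure is

$$
\Big[1+\frac{1-q^{m-1}}{2(1-q)}\Big]^{-1},
$$

which decreases to $\chi_R$. A central seed therefore fails with probability at most $1-\chi_R$. Central seeds carry a fraction $1-O(\delta)$ of $J_e$, and with Eq. (15) this gives the lower bound.

By Eq. (16), successes with $|I|<n/2$ have mass $\prec q^{n/2}J_e$. Any seed reaches length $n/2$ by time $\sigma$ with probability at most $[1+o(1)]\chi_R$. This gives the upper bound. In both bounds the powers of $\epsilon$ are negligible, since $1/\chi_R\prec1$.

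We draw two consequences. First, optional stopping gives $\int h(X_0)\,d\nu_e=\int h(X_\sigma)\,d\nu_e$. Equations (12), (15), and (16), with Cauchy–Schwarz, then yield

$$
\Big|\sum_{\text{seeds of }e}\kappa\,[h^x(A)-h^x(A^x)]-J_e^+(h_R-h_{R'})\Big|
\prec\epsilon^\delta J_e+(\epsilon^\delta J_e\Gamma)^{1/2}. \tag{18}
$$

Second, the increments of $h(X_t)$ up to time $\sigma$ are orthogonal. By Eq. (14), each step is counted with mass at most $2\Phi$, once as a seed and once as a later step. Hence $\sum_e\int[h(X_\sigma)-h(X_{-1})]^2d\nu_e\le4\Gamma$. Restricting to successes and using Eqs. (12) and (16), we obtain

$$
\sum_eJ_e^+(h_R-h_{R'})^2\le[12+o(1)]\,\Gamma. \tag{19}
$$

### C. Passage over the saddle

For integers $s$ with $|s-2\ell|\le\delta\ell$, put $\gamma_s=\Theta^{-1}e^{-H(s-2\ell)^2/2}$, and put $\gamma_s=0$ otherwise. Choose $\Theta$ so that $\sum_s\gamma_s=1$. Then $\Theta\sim(2\pi/H)^{1/2}$, and $\gamma_sU_s=U/\Theta$ in this window. In Eq. (7) take

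$$
g(A)=\sum_{s\ge s(A)}\gamma_s .
$$

This equals $1$ at $\emptyset$. It vanishes on $B$, where $s(A)\ge2\sqrt{|A|}\ge8\ell$.

Only a site $x$ in an empty row or column can change $g$. There are three cases.

- If $x$ has no occupied neighbor, then $\kappa=\epsilon^2q^{-1}w(A)$. Allowing for a change of $s$ by two, these flips contribute $\prec\epsilon^{2-\delta}U$.
- If it has two, they lie on opposite sides of an empty line. Then $A$ remains disconnected when its notches are filled, and Eq. (10) gives a contribution $\prec\epsilon^{5/4}U$.
- If it has one, then $\kappa=\epsilon q^{-1}w(A)$. Nonconvex sets contribute $\prec\epsilon^2U$, and convex sets contribute $\prec\epsilon U$.

In particular,

$$
\Gamma\prec\epsilon U=\epsilon^{\ell-o(\ell)}. \tag{20}
$$

For a pair $(R,R')$, let the half-integer $y$ be the average of $a-b$ over the two rectangles. Pairs with $|y|>\delta\ell$ are negligible by Eq. (9). Keeping the other links in the window and using Eq. (18), we find

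$$
\Gamma=\sum_e\gamma_sJ_e^+(h_R-h_{R'})+o(\Gamma_0),\qquad \Gamma_0=2N\chi\ell\epsilon U, \tag{21}
$$

where $s=s(R)$.

Now replace $\gamma_sJ_e^+$ by $\omega_e=\Gamma_0e^{-Hy^2/2}/(2N\Theta)$. By Eqs. (9), (13), and (17), the relative change is

$$
O(\delta)+O\big(|e^{\pm H(a-b)/2-H/8}-1|\big).
$$

Averaging its square with the Gaussian weight $e^{-H(a-b)^2/2}$ gives

$$
\sum_e(\gamma_sJ_e^+-\omega_e)^2/J_e^+=O(\delta^2+H)\,\Gamma_0 .
$$

By Eq. (19) and Cauchy–Schwarz, the replacement changes Eq. (21) by $O(\delta)(\Gamma_0\Gamma)^{1/2}$.

The new sum telescopes. For fixed $y$, the shapes $(a,b)$ form a zigzag path along which $a-b$ alternates between $y\pm\frac12$. Each step of the path represents $2N$ links, from $N$ positions and two sides. Let $h^-_y$ and $h^+_y$ be the averages of $h_R$ over positions at its small and large ends. Then

$$
\sum_e\omega_e(h_R-h_{R'})=\frac{\Gamma_0}{\Theta}\sum_{|y|\le\delta\ell}e^{-Hy^2/2}(h^-_y-h^+_y). \tag{22}
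$$

Since $H\ell^2\to\infty$, only $|y|\le\delta\ell/2$ matters. For these $y$, the full rectangle $R$ at either end has

$$
w(R)\ge\epsilon^{\ell-3\delta^2\ell/16+O(1)}.
$$

At the small end both sides are shorter than $\ell$, and removing lines site by site leads to $\emptyset$. At the large end both are longer than $\ell$, and adding lines leads to $B$. All conductances on these paths are at least $\epsilon w(R)$. Equations (6) and (12) therefore bound $(1-h^-_y)^2$ and $(h^+_y)^2$ by $\epsilon^{-1-o(1)}\Gamma/w(R)$, which tends to zero by Eq. (20).

The right side of Eq. (22) is thus $[1+o(1)]\Gamma_0$. It follows that $\Gamma=[1+O(\delta)]\Gamma_0$. Letting $\delta\to0$ and inserting the asymptotic form of $Z$, we obtain

$$
\Gamma\sim\chi\,\frac{4Ke^{-4K}}{\pi^2}\,L^2H\exp\left(-\frac{8K^2-\pi^2/3}{H}\right). \tag{23}
$$

### D. Time spent away from the initial state

It remains to show that $\langle t\rangle\sim1/\Gamma$. Let $h^*$ be the analogue of $h$ for the reversed chain, which has the same capacity. By time reversal, the expected number of visits to $z$ before the cutoff is $\mu(z)h^*(z)/\Gamma$. We shall prove

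$$
\sum_{A\ne\emptyset}w(A)h^*(A,j)=o(1)\quad\text{uniformly in }j. \tag{24}
$$

Put $r=\lfloor\ell/2\rfloor$. Call $A$ *dense* if it occupies at least half of some $r\times r$ square. If it is not dense, averaging over shifts $v\in\{0,\dots,r-1\}^2$ gives

$$
\tfrac12|A|\le r^{-2}\sum_v\#\{x\in A:x+v\notin A\}\le\tfrac12rp(A).
$$

Then $w(A)\le\epsilon^{p(A)/2}$. By Eq. (8), these sets contribute $o(1)$ to Eq. (24).

For dense sets we use the inequality

$$
\sum_{A\text{ dense}}w(A)f(A)^2\le\epsilon^{-0.8\ell}\,\mathcal E(f)\qquad\text{if }f=0\text{ on }B. \tag{25}
$$

To prove it, fix the half-occupied square $V^\circ$, at the cost of a factor $N$. Grow sets $\emptyset=V_0\subset V_1\subset\cdots$ one site at a time, completing rows and columns alternately. Let the sequence pass through $V^\circ$ and end at a square of side $L-2$. The path $A\cup V_i$ then ends in $B$.

Counting broken bonds shows that

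$$
w(A)w(V)\le w(A\cup V)\,w(A\cap V). \tag{26}
$$

Also, adding a site to any set $E$ has conductance at least $\epsilon^2w(E)$. By Cauchy–Schwarz along the paths, Eq. (25) follows if

$$
Y(V):=\sum_{D\subset V}\frac{w(D)}{w(V)}\le\epsilon^{-3\ell/4-o(\ell)}
$$

for every $V=V_i$. Here $D$ stands for $A\cap V$. When $V\supset V^\circ$, we may restrict the sum to $|D|\ge r^2/2$, and hence to $p(D)\ge0.7\ell$.

First suppose that $s=p(V)\le8\ell+1$. Then $w(V)=\epsilon^{F(s)+O(1)}$ and $|D|\le\min\{p(D),s\}^2/4$. By Eq. (8) and concavity of $F$, the terms with $p(D)\ge p_0$ sum to at most

$$
\epsilon^{\min\{F(p_0),F(s)\}-F(s)-o(\ell)}.
$$

If $V\subset V^\circ$, take $p_0=0$ and use $F(s)\le3\ell/4$. Otherwise take $p_0=0.7\ell$ and use $F(p_0)>\ell/2$ and $F\le\ell$. Both cases give the required bound.

Next let $V$ be a complete rectangle of the sequence with $s\ge8\ell$, and drop the restriction on $D$. Up to a factor $1+o(1)$, it suffices to sum over notch-free $D$. Define $s_1$ and $s'$ from its components as before, allowing zero values, and put $m=|V|-|D|$. Then

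$$
s^2-1\le4|V|\le4m+s_1^2+s_1s'\le4m+(s_1+s'/2)^2 .
$$

Hence $s-s_1-s'/2\le m/(2\ell)+1$, which gives $w(D)/w(V)\le\epsilon^{s'/2-1}q^{m/2}$. The diagrams of the first component have total size at most $m+s'^2/4$. The number of sets with given $m$ and $s'$ is therefore at most $L^4e^{O(\sqrt m)}\epsilon^{-o(1)s'}$. Summing gives $Y(V)\prec\epsilon^{-1}e^{O(1/H)}=\epsilon^{-o(\ell)}$.

Finally, add an incomplete line $I$ to such a rectangle. By Eq. (26), this multiplies $Y$ by at most $\sum_{I'\subset I}w(V\cup I')/w(V\cup I)$. Grouping the sets $I'$ by their number $i$ of intervals bounds this factor by $\sum_{i\ge0}L^{2i}\epsilon^{i-1}\prec\epsilon^{-1}$. This proves Eq. (25).

We apply it through an entropy-production estimate of the kind used in Ref. [16]. Let

$$
\eta=\epsilon\Big/\sum_Aw(A),\qquad \Psi(u)=(u+\eta)\ln(u+\eta),\qquad f=\sqrt{h^*+\eta}-\sqrt\eta .
$$

Sum the elementary inequality

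$$
\Psi(u')-\Psi(u)-\Psi'(u)(u'-u)\ge\big(\sqrt{u'+\eta}-\sqrt{u+\eta}\big)^2
$$

over the reversed flux, with $u=h^*(z)$ and $u'=h^*(z')$. The $\Psi$ terms cancel by stationarity. Since $h^*$ is harmonic away from $z_0$ and $B'$, what remains is $2\mathcal D(f)\le\Gamma\ln(1+1/\eta)\prec\Gamma$. Now $h^*\le2f^2+\eta$, so Eqs. (6), (20), and (25) give Eq. (24).

Thus $\langle t\rangle\le[1+o(1)]/\Gamma$. On the other hand, the number $n_0$ of visits to $z_0$ is geometric with mean $1/\Gamma\to\infty$, and $t\ge n_0-1$. Therefore $\Gamma\langle|t-n_0|\rangle\to0$. Together with Eqs. (17) and (23), this proves Theorem 1.

## IV. Results at fixed temperature

In this section $C$ denotes constants that depend only on $K$ and $d$. Each is at most $e^{O(K)}$ for $K\ge1$. Number the sites in typewriter order, and let $P=P_1\cdots P_N$ be one sweep. We prove the sector inequality

$$
(g,(1-P)f)^2\le C\,\mathcal E(g)\,D(f),\qquad D(f)=(f,(1-P)f). \tag{27}
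$$

### A. Runs of neutral flips

We begin with the telescoping argument used in Ref. [11]. Put $f_N=f$ and $f_{j-1}=P_jf_j$. For an *edge* $e=\{A,A^j\}$, let $\theta(e)$ be the smaller weight divided by the larger, and put $\alpha(e)=\kappa(e)^{1/2}|\nabla_jf_j(A)|$. A two-state calculation gives $\nabla_jf_{j-1}=-\theta\nabla_jf_j$ and

$$
\sum_e[1-\theta(e)]\alpha(e)^2=\|f\|^2-\|Pf\|^2=2D(f)-\|(1-P)f\|^2. \tag{28}
$$

Since $(1-P)f=\sum_j(1-P_j)f_j$, we also have

$$
|(g,(1-P)f)|\le\sum_e\kappa(e)^{1/2}|\nabla g(e)|\,\alpha(e). \tag{29}
$$

Call an edge *neutral* if the spins adjacent to its site sum to zero. Neutral edges have $1-\theta=1-q$, which is the source of the bound $1/H$. All other edges have $1-\theta\ge1-e^{-2K}$.

Join two neutral edges at consecutive sites $j,j+1$ of a row if they share a configuration. Flipping a site changes the neighbor sum of each adjacent site. In the square of four configurations generated by $j$ and $j+1$, at most one edge in each direction is therefore neutral. It follows that the neutral edges form disjoint *runs*. Let $\rho(e)\le L$ be the length of the run containing $e$, and put $\rho(e)=1$ for the other edges. We claim that

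$$
\sum_e\alpha(e)^2/\rho(e)^2\le C\,D(f). \tag{30}
$$

Nonneutral edges, and runs with $\rho^2H\ge1$, are covered by Eq. (28). Any other run has $\rho<L$, because $HL^2\ge1$. At least one of its ends therefore stops short of the corresponding end of the row.

For a neutral edge $e$ at $j$, let $\beta(e)$ be the sum of $\alpha$ over the nonneutral edges in its two squares, or its single square if $j$ ends a row. The increments of $f_j$ around the square of $j,j+1$ sum to zero. So do those of $f_{j-1}$ around the square of $j-1,j$. Conductances in one square differ by at most a factor $C$, and those of joined edges by at most $1/q$. Whenever the relevant square exists, these facts give

$$
\alpha(e)\le C\beta(e)+q^{1/2}\alpha(e^+),\qquad
\alpha(e)\le C\beta(e)+q^{-3/2}\alpha(e^-).
$$

Here $e^\pm$ are the next and previous edges of the run, and a missing edge contributes zero.

Iterate toward the end that stops inside the row. Since $q^{-3\rho/2}\le e^3$, we get $\alpha(e)\le C\sum_{\rm run}\beta$, and hence $\sum_{\rm run}\alpha^2\le C\rho^2\sum_{\rm run}\beta^2$. Each nonneutral edge enters at most four of the $\beta$'s. Equation (28) now gives Eq. (30).

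### B. Long runs carry little gradient

Let $Q_x$ be one minus the Gibbs conditional expectation over the spin at $x$. These operators are orthogonal projections. They commute when their sites are *far*, meaning distinct and nonadjacent. Put $\mathcal L=\sum_xQ_x$. An edge contributes $\kappa|\nabla g|^2/(1+\theta)$ to $\|Q_xg\|^2$, so $(g,\mathcal Lg)\le\mathcal E(g)$.

Split $g$ into its spectral parts with $\mathcal L>1$ and $\mathcal L\le1$. The first has squared norm at most $\mathcal E(g)$. Its contribution satisfies Eq. (27), because $\|(1-P)f\|^2\le2D(f)$. By Eqs. (29) and (30), it remains to show for $g$ in the second subspace that

$$
\sum_j\|\rho_jQ_jg\|^2\le C(g,\mathcal Lg),\qquad \rho_j(A)=\rho(\{A,A^j\}). \tag{31}
$$

Number the positions in the row of $j$ from $1$ to $L$. For $m\ge1$ with $i=j+4m\le L-2$, let the $m$th *block* consist of the neighbors of $i$ other than $i-1$. It contains $2d-1\ge3$ sites. If their spins are all equal, the run from $j$ cannot reach $i$. Let $\xi$ be the number of consecutive nonconstant blocks, starting with the first. The run extends at most $4\xi+5$ sites forward. The backward direction is treated in the same way, so it suffices to prove Eq. (31) with $\xi$ in place of $\rho_j$.

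The block sites are far from each other and from $j$. Given all other spins, their spins are independent, and each takes either value with probability at least $\varrho=(1+e^{4dK+2H})^{-1}$. Hence $\xi\ge r$ has conditional probability at most $e^{-\zeta r}$, where $\zeta=\varrho^{2d-1}$.

Let $\mathcal N$ be the sum of $Q_x$ over the block sites. For a function $u$, the spectral part $u_{\le k}$ with $\mathcal N\le k$ is a polynomial of degree at most $k$ in their spins. The hypercontractive inequality for product measures [17] states that, in conditional norms,

$$
\|u_{\le k}\|_4^2\le(3/\sqrt\varrho)^k\,\|u_{\le k}\|_2^2 .
$$

Take $k=\zeta'r$ with $\zeta'=\zeta/[4\ln(3/\sqrt\varrho)]$. Cauchy–Schwarz gives

$$
\|1_{\xi\ge r}\,u\|^2\le2e^{-\zeta r/4}\|u\|^2+2\|u-u_{\le\zeta'r}\|^2 .
$$

Multiplying by $2r$ and summing over $r$ yields $\|\xi u\|^2\le C(\|u\|^2+\|\mathcal Nu\|^2)$.

Apply this to $u=Q_jg$ and sum over $j$. The left side of Eq. (31) is then at most $C(S_1+S_2+S_3)$, where

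$$
S_k(g)=\sum_{x_1,\dots,x_k\text{ pairwise far}}\|Q_{x_1}\cdots Q_{x_k}g\|^2 .
$$

Here $S_1=(g,\mathcal Lg)$. Expanding $\|\mathcal Lg\|^2$ shows that

$$
S_2\le\|\mathcal Lg\|^2+(2d+1)S_1\le CS_1 .
$$

The same bound applies to $\mathcal Lg$, which lies in the same spectral subspace. Next,

$$
S_3=\sum_{y,z\text{ far}}\Big[(\mathcal Lg,Q_yQ_zg)-{\sum_x}'(Q_xg,Q_yQ_zg)\Big],
$$

where the primed sum is over sites $x$ that are not far from both $y$ and $z$. The first terms sum to at most $[S_2(\mathcal Lg)S_2(g)]^{1/2}\le CS_1$.

If $x$ is far from $z$, the primed term equals $(Q_xQ_zg,Q_yQ_zg)$. These terms, and those with $y$ and $z$ exchanged, total at most $CS_2$ in modulus. If $x$ is far from neither site, the term is bounded by $\|Q_xg\|\,\|Q_zg\|$, and these total at most $CS_1$. Thus $S_3\le CS_1$, which proves Eqs. (31) and (27).

### C. Lifetimes

We pass from the sector inequality to lifetimes by a standard argument, used for capacities in Ref. [12]. Put $g=G_R\psi$ and $f=G_S\psi$. Both vanish on $B$, and off $B$ they satisfy $\sum_x(1-P_x)g=\psi=(1-P)f$. Hence

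$$
(g,(1-P)f)=\mathcal E(g)=(\psi,G_R\psi),\qquad D(f)=(\psi,G_S\psi),
$$

and Eq. (27) gives Eq. (5). Statement (a) is the case $\psi=1_M$.

For (b), the kernel of $G_S$ is nonnegative, so Cauchy–Schwarz gives

$$
\frac1{C\lambda}\le(\psi,G_S\psi)\le(\psi^2,G_S1_{B^c})^{1/2}\,(\psi^2,G_S^*1_{B^c})^{1/2}.
$$

The adjoint $G_S^*$ belongs to the reversed sweep. Inversion of the lattice reverses typewriter order and preserves $w$, $B$, and the unique positive eigenfunction $\psi$. Both inner products on the right therefore equal the mean lifetime in (b). This proves Theorem 2.

## V. Discussion

At low temperature the two update schemes have the same barrier and the same flux of seeds. They differ in the probability that a seed becomes a layer. Under random updates the ends of the layer perform weakly biased random walks, and this probability is about $4H$. Under a Metropolis sweep the ends advance deterministically, and it tends to one.

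In the notation of Eq. (1), Theorem 1 gives $b+c_S=1$ and $b+c_R=2$. Their difference is the unit shift proposed in (I). Each value is one less than its counterpart in (I), which refers to nearly circular droplets rather than the faceted ones considered here. The ratio $1/(4H)$ also shows that a gain of the order permitted by Ref. [11] occurs in the Ising model itself.

Theorem 2 shows that the shift must end. If Eq. (1) describes the ensemble lifetimes of that theorem as $H\to0$ at fixed $K$, then $c_S\ge c_R$.

The two theorems together also determine how large the gain can become. Take $M=\{\emptyset\}$, which accounts for asymptotically the whole lifetime in Theorem 1. For small $a$, choose $L=\lfloor e^{aK}\rfloor$ and $H=e^{-aK/2}$. Then, for typewriter sweeps in $d=2$ and large $K$,

$$
e^{a_1K}\le\sup\frac{T_R(M)}{T_S(M)}\le e^{a_2K}
$$

with positive constants $a_1$ and $a_2$. The supremum is over all $H$, $L$, and $M$ allowed in Theorem 2.

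Several questions remain. Theorem 2 is one-sided, and for a start from the fully magnetized state it compares only the time spent in that state. Neither theorem treats the growth and coalescence of many droplets. Finally, $0.8T_c$ lies outside the range of Theorem 1. It is natural to read the exponent fitted in (I) as an effective one, produced by the same persistent motion of kinks, but we have not proved this.

## References

[1] J. S. Langer, Ann. Phys. (N.Y.) **54**, 258 (1969); N. J. Günther, D. A. Nicole, and D. J. Wallace, J. Phys. A **13**, 1755 (1980).

[2] P. A. Rikvold, H. Tomita, S. Miyashita, and S. W. Sides, Phys. Rev. E **49**, 5080 (1994).

[3] E. J. Neves and R. H. Schonmann, Commun. Math. Phys. **137**, 209 (1991).

[4] A. Bovier and F. Manzo, J. Stat. Phys. **107**, 757 (2002).

[5] A. Bovier, F. den Hollander, and C. Spitoni, Ann. Probab. **38**, 661 (2010).

[6] V. A. Shneidman and G. M. Nita, Phys. Rev. Lett. **89**, 025701 (2002).

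[7] R. H. Schonmann and S. B. Shlosman, Commun. Math. Phys. **194**, 389 (1998).

[8] A. Gaudillière, P. Milanesi, and M. E. Vares, arXiv:1809.07044.

[9] K. Brügge, A. Fischer, and C. Igel, arXiv:2006.14999.

[10] E. N. M. Cirillo, J. Stat. Phys. **106**, 385 (2002); arXiv:1110.6036.

[11] Y. Kwon, arXiv:2610.01121.

[12] A. Gaudillière and C. Landim, Probab. Theory Relat. Fields **158**, 55 (2014).

[13] J. Lee and I. Seo, arXiv:2008.08291.

[14] G. E. Andrews, *The Theory of Partitions* (Addison-Wesley, Reading, 1976).

[15] C. Labbé and H. Lacoin, Ann. Probab. **47**, 1541 (2019), Theorem 2; arXiv:1610.07383.

[16] M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[17] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, Cambridge, 2014), Chap. 10.
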